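\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\rK}{\widetilde{\mathcal K}}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\OKh}{\mathcal H_{odd}}
\newcommand{\rOKh}{\widetilde{\mathcal H}_{odd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\proofpart}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}

\title{On a multiplicative odd Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odd Khovanov homology satisfies K\"unneth formulas for disjoint unions and connected sums, but its known stable homotopy refinement is not multiplicative. We construct a different refinement, from a strictly commutative cube of subsets of one vector space, and prove that it turns both operations into smash products. It also splits into two copies of a reduced spectrum that needs no basepoint, and it takes mirror images to duals. For the spectra of Sarkar, Scaduto and Stoffregen we prove a twisted product formula, which lifts the K\"unneth formula for generalized Khovanov homology and settles a conjecture of Kar.
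\end{abstract}

\maketitle

\section{Introduction}

The odd Khovanov complex of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS} is built from exterior algebras, and its signs make even the simplest product formulas delicate. Putyra \cite{Pu2} used a grading that counts merges and splits separately to prove
\begin{equation}\label{eq:putyra}
C(D\sqcup D')\cong C(D)\otimes C(D'),\qquad C(D\# D')\cong C(D)\otimes_{A'}C(D')
\end{equation}
for the odd complex, and also for the generalized complex of \cite{Pu1}. Here $A'$ is the algebra of a circle, which acts at a basepoint. In the algebraic setting these results have since been extended to tangles \cite{NP,SV} and to richer module structures \cite{MW2,ES}.

Less is known about stable homotopy refinements. Even Khovanov homology \cite{Kh} lifts to the spectrum $\X_e$ of Lipshitz and Sarkar \cite{LS}, for which Lawson, Lipshitz and Sarkar \cite{LLS} proved product formulas. Sarkar, Scaduto and Stoffregen \cite{SSS} lifted the odd and the generalized homology to spectra $\X_o$ and $\X_u$, and asked how $\X_o$ behaves under disjoint unions. It is not multiplicative. By the work of Sch\"utz \cite{Sc} and Rajapakse \cite{Ra}, the spectrum $\X_o$ of a split union of two positive trefoils contains a suspension of $\mathbb{CP}^2$, while that of one trefoil is a wedge of spheres. Kar \cite{Ka} has studied these summands for all the links $T(2,m)\sqcup T(2,n)$.

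We show that this failure belongs to the particular refinement and not to odd Khovanov homology. To a link $L$ we assign finite spectra $\K^q(L)$ and $\rK^q(L)$, $q\in\Z$, whose homotopy types are link invariants and whose homology is the unreduced and the reduced odd Khovanov homology of $L$. They satisfy the skein fibre sequence (Theorem~\ref{thm:invariance}). Our main result, Theorem~\ref{thm:main}, is that
\[
\K(L\sqcup L')\simeq\K(L)\wedge\K(L'),\quad
\rK(L\# L')\simeq\rK(L)\wedge\rK(L'),\quad
\K(L\# L')\simeq\rK(L)\wedge\K(L')
\]
for all links, whichever components are joined. Passing to chains recovers \eqref{eq:putyra} for the odd complex, up to homotopy. Moreover,
\[
\K^q(L)\simeq\rK^{q-1}(L)\vee\rK^{q+1}(L),
\]
and the spectrum of the mirror image of $L$ is Spanier--Whitehead dual to that of $L$ (Corollary~\ref{cor:split} and Theorem~\ref{thm:mirror}). The example of two trefoils shows that $\K$ differs from $\X_o$ and from its dual.

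The construction uses neither flow categories nor Burnside functors. Each circle of a resolution carries a mass in $[0,1)$. A merge adds two masses without a carry, and a split undoes an addition with a carry. A split followed by the merge of the two new circles is therefore impossible, and the resulting cube commutes strictly. Each split uses up one real parameter, so Putyra's count of splits turns into a dimension. These parameters are supplied by the positive cones of quadratic forms of Goeritz type.

The spectrum $\K$ refines only the odd specialization. For the generalized homology we use $\X_u$, and prove that it is multiplicative relative to its involution (Theorem~\ref{thm:twisted}). This expresses $\X_o(L\sqcup L')$ through $\X_u(L)$ and $\X_u(L')$, and gives the exact defect in the Cartan formula for $\Sq^2$. We do not obtain a gluing formula for tangles with more than two ends, and we do not know whether $\K$ is invariant under mutation.

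\subsection*{Outline}
Section~\ref{sec:complex} fixes conventions. In Section~\ref{sec:cube} we build a cube of filtered spaces and identify its homology with the odd cube of resolutions. The spectra are defined and shown to be invariant in Section~\ref{sec:spectrum}. Section~\ref{sec:composite} contains the product formulas and their consequences. Section~\ref{sec:generalized}, which does not depend on Sections~\ref{sec:cube}--\ref{sec:composite}, treats $\X_u$ and $\X_o$.

\section{The odd Khovanov complex}\label{sec:complex}

Let $D$ be a nonempty oriented link diagram in the plane. Let $E$ be its set of crossings, of which $n_+$ are positive and $n_-$ negative. A vertex of the cube is a subset $v\subset E$, namely the set of crossings that receive the $1$-smoothing. Write $Z_v$ for the set of circles of this resolution. The number
\[
s(v):=\tfrac12\big(|v|+|Z_v|-|Z_\emptyset|\big)
\]
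counts the splits along any path from $\emptyset$ to $v$.

Let $\Lambda_v$ be the exterior algebra of the free abelian group on $Z_v$, and let $\widetilde\Lambda_v$ be the subalgebra generated by differences of circles. At each crossing choose an arrow joining the two arcs of the $0$-smoothing, and rotate it clockwise to get one for the $1$-smoothing. A merge induces the algebra map $\mu$ that identifies the two circles. A split of $c$ into $c_1$ and $c_2$, with the arrow pointing from $c_1$ to $c_2$, induces $\Delta(\omega)=(c_1-c_2)\wedge\omega$, where $c$ is replaced by $c_1$ in $\omega$.

A square face is a \emph{ladybug} if its paths consist of a split followed by the merge of the two new circles. Both composites then vanish. On any other face they are nonzero and agree up to sign. A ladybug is described by a circle with two interlaced arrows. Up to orientation-preserving homeomorphisms of $S^2$ there are two such pictures, called X and Y, and reversing one arrow exchanges them.

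A \emph{sign assignment} puts a sign on each edge so that the cube commutes, and so that the product of the four signs is $+1$ on all ladybugs of one type and $-1$ on all ladybugs of the other. The total complex of the resulting cube computes $\OKh$, and the subcomplex formed by the $\widetilde\Lambda_v$ computes $\rOKh$ \cite{ORS}. It does not matter which type gets $+1$; see \cite[Theorem~2]{MW1}. The group $\Lambda^l_v$ has bidegree
\[
i=|v|-n_-,\qquad q=|Z_v|-2l+|v|+n_+-2n_-,
\]
and $\widetilde\Lambda^l_v$ has bidegree $(i,q-1)$.

A \emph{filtered spectrum} is a sequence $\cdots\to F_k\to F_{k+1}\to\cdots$ of finite spectra that is zero for $k\ll0$. Its quotients are $\gr_k=F_k/F_{k-1}$. A filtered map is an equivalence if it induces isomorphisms on the homology of all $\gr_k$. To \emph{shift} a filtered spectrum means to reindex and suspend it.

If all vertices of a cube of spectra have homology in one and the same degree, then the smash product of its total fibre with $H\Z$ is, naturally, the total complex of the cube of homology groups. We use this without comment. The one-point compactification of a locally compact space $T$ is written $T^+$.

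\section{A cube of filtered spaces}\label{sec:cube}

\subsection{Masses}
Colour the regions of $D$ in checkerboard fashion, with the unbounded one white. Regard each crossing $e$ as a band that joins its two black corners. Let $R$ be the disjoint union of the black regions, and let $B$ be $R$ with all bands attached.

Put $\sigma_e=+1$ if the band $e$ is present in the $1$-smoothing and $\sigma_e=-1$ otherwise, and split $E=E_+\sqcup E_-$ accordingly. The bands present at the vertex $v$ form the set
\[
A_v=(v\cap E_+)\cup(E_-\setminus v).
\]
Attaching them to $R$ gives a planar surface $B_v$ with boundary circles $Z_v$, which we orient as its boundary. We have $|Z_v|=b_0(B_v)+b_1(B_v)$. Hence adding a band is a merge exactly when it joins two components, and removing a band is a split exactly when it disconnects a component.

In this subsection and the next, homology has real coefficients. Orient the cores of the bands, which gives a boundary map $\partial\colon\R^E\to H_0(R)$. Choose a linear section of the surjection $H^1(B)\to H^1(R)$, and set
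\[
V:=H_0(R)\oplus H^1(B,R)\oplus H^1(R).
\]
We identify $H^1(B,R)$ with $\R^E$ and write $e^*$ for its basis dual to the cores. For $h=(\alpha,y,\gamma)\in V$, let $\theta(h)\in H^1(B)$ be the sum of the images of $y$ and $\gamma$. For $c\in Z_v$, the winding number of $c$ is a locally constant function $w_c$ on the interior of $R$. Define
\[
m_c(h):=\langle w_c,\alpha\rangle+\langle\theta(h),c\rangle,\qquad
t_c(h):=m_c(h)+\tfrac12+\tfrac14a_c,
\]
where $a_c$ is the number of arcs of $1$-smoothings that lie on $c$. We call $t_c$ the \emph{mass} of $c$.

\begin{lemma}\label{lem:masses}
\leavevmode
\begin{enumerate}
\item The map $(m_c)\colon V\to\R^{Z_v}$ is onto, with kernel
\[
N_v=\big\{(\alpha,y,0):\ \alpha\in\partial\R^{A_v},\ \ y\perp\ker(\partial|_{\R^{A_v}})\big\}.
\]
\item If $c_1,c_2$ merge into $c$, then $t_{c_1}+t_{c_2}=t_c$. If $c$ splits into $c_1,c_2$, then $t_{c_1}+t_{c_2}=t_c+1$. All other circles keep their masses.
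\item For a point $p\in D$ away from the crossings there is $h_p\in V$ such that, in every resolution, $m_c(h_p)=1$ if $p\in c$ and $m_c(h_p)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum of the $m_c$ over the boundary of a component of $B_v$ is the total coefficient of $\alpha$ on that component. Each $w_c$ is constant on components of $B_v$, and the circles span $H_1(B_v)$. So all $m_c$ vanish if and only if $\alpha$ maps to zero in $H_0(B_v)$ and $\theta$ maps to zero in $H^1(B_v)$. This describes $N_v$. The map $V\to H_0(B_v)\oplus H^1(B_v)$ is onto, so $N_v$ has codimension $|Z_v|$.

(2) The cycles $c$ and $c_1+c_2$ differ by the boundary of a band, so $m_c=m_{c_1}+m_{c_2}$. Along an edge two arcs of a $1$-smoothing are added, and the constants give the stated formulas.

(3) Take a black point $p'$ and a white point $p''$ on the two sides of $p$. Let $\alpha=[p']$, and choose $(y,\gamma)$ so that $\theta$ is minus the winding number around $p''$.
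\end{proof}

Put $\lambda:=\sum_{c\in Z_\emptyset}t_c$. By (2), the total mass at the vertex $v$ is $\lambda+s(v)$. Let
\[
J_v:=[0,1)^{Z_v},\qquad P_v:=\{h\in V:(t_c(h))_{c\in Z_v}\in J_v\}.
\]

\begin{lemma}\label{lem:boxes}
For an edge $v\to u$, the set $P_v\cap P_u$ is open in $P_v$ and closed in $P_u$. For consecutive edges $v\to w\to u$ we have $P_v\cap P_u\subset P_w$.
\end{lemma}

\begin{proof}
For a merge, $P_v\cap P_u$ is cut out of $P_v$ by $t_{c_1}+t_{c_2}<1$, and out of $P_u$ by $t_{c_1},t_{c_2}\geq0$. For a split, it is cut out of $P_v$ by $t_{c_1},t_{c_2}<1$, and out of $P_u$ by $t_{c_1}+t_{c_2}\geq1$.

If $v\to w\to u$ lies on a ladybug, then one mass grows by $1$ from $v$ to $u$, and $P_v\cap P_u$ is empty. Otherwise take $h\in P_v\cap P_u$ and $c\in Z_w$. We may assume that both saddles touch $c$. If $c$ comes from a merge, then $t_c\geq0$. If it comes from a split, then the other new circle survives to $u$ and has mass less than $1$, so $t_c>0$. If the second saddle splits $c$, then $t_c<1$. If it merges $c$ with another circle, then that circle is already present at $v$ and has mass at least $0$, so again $t_c<1$.
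\end{proof}

\subsection{Quadratic forms}
For $(\alpha,y,0)\in N_v$ choose $j\in\R^{A_v}$ with $\partial j=\alpha$, and put
\[
Q_v(\alpha,y):=2\langle y,j\rangle+\sum_{e\in E}\sigma_ey_e^2 .
\]
This does not depend on $j$. Consider also the subspace
\[
U_v:=\partial\R^{A_v}\oplus\operatorname{span}\{e^*:e\in E_+\setminus A_v\}\subset N_v .
\]
Call a subspace of $N_v$ \emph{maximal} if $Q_v\geq0$ on it and its dimension is the positive index of $Q_v$.

\begin{lemma}\label{lem:forms}
The form $Q_v$ is nondegenerate, $U_v$ is maximal, and $\dim U_v=\dim U_\emptyset-s(v)$. For an edge $v\to u$, the forms $Q_v$ and $Q_u$ agree on $N_v\cap N_u$.
\end{lemma}

\begin{proof}
The subspace $\partial\R^{A_v}$ is isotropic and pairs perfectly with the restrictions $y|_{A_v}$. Its orthogonal complement modulo itself is $\R^{E\setminus A_v}$ with the form $\sum\sigma_ey_e^2$. This proves the first two claims. Along an edge $v\to u$ at the crossing $e$ there are four cases:
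\begin{equation}\label{eq:cases}
\begin{array}{ll}
e\in E_+,\text{ split:}& U_v=U_u\oplus\R e^*,\\
e\in E_-,\text{ split:}& U_v=U_u\oplus\R\,\partial e,\\
e\in E_-,\text{ merge:}& U_v=U_u,\\
e\in E_+,\text{ merge:}& U_v=U'\oplus\R e^*,\quad U_u=U'\oplus\R\,\partial e,
\end{array}
\end{equation}
where $U'=U_v\cap U_u$. They give the dimension. On $N_v\cap N_u$ we can take $j$ supported in the smaller of $A_v$ and $A_u$, so the two forms agree there.
\end{proof}

\subsection{The cube}
Fix a norm on $V$ and linear projections $\pi_v\colon V\to N_v$. Call a closed subset $T\subset P_v$ \emph{tame} if for every $\varepsilon>0$ there is a constant $C$ with
\[
Q_v(\pi_vh)\geq-\varepsilon\|h\|^2-C\qquad\text{for all }h\in T.
\]
Errors of size $O(\|h\|+1)$ do not affect this condition. Since $h-\pi_vh$ is bounded on $P_v$, tameness does not depend on the choices. For an edge $v\to u$, the set $P_v\cap P_u$ lies within bounded distance of $N_v\cap N_u$. By Lemmas~\ref{lem:boxes} and~\ref{lem:forms}, if $T$ is tame in $P_v$, then $T\cap P_u$ is tame in $P_u$.

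Split $N_v=N^+\oplus N^-$ so that $Q_v(a,b)=|a|^2-|b|^2$. The masses and $\pi_v$ identify $P_v$ with $J_v\times N^+\times N^-$. A \emph{tube} is a set of the form
\[
\{(t,a,b):|b|\leq\varphi(|a|)\},
\]
where $\varphi$ is positive and continuous and $\limsup_{r\to\infty}\varphi(r)/r\leq1$. Tubes are tame. Every tame set lies in a tube, since on it the function $r\mapsto\sup\{|b|:|a|\leq r\}$ is finite and at most $(1+o(1))r$.

A \emph{core} is a set $\kappa(J_v)+U$, where $\kappa\colon\R^{Z_v}\to V$ is an affine section of the mass map and $U$ is maximal. Cores are tame. The projection of a tube to $J_v\times N^+$ is a proper homotopy equivalence that preserves the masses, and it restricts to a homeomorphism on every core in the tube. Filter each $T^+$ by the subspaces $(T\cap\{\lambda\leq k\})^+$, $k\in\Z$. It follows that the inclusion of a core in a tube is a filtered equivalence, and hence so is any inclusion of tubes.

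\begin{definition}
Choose tubes $T_v\subset P_v$, by induction on $|v|$, such that $T_v\cap P_u\subset T_u$ for all edges $v\to u$. To an edge assign the map
\[
T_v^+\longrightarrow(T_v\cap P_u)^+\longrightarrow T_u^+,
\]
which collapses onto an open subset and then includes it as a closed subset. We write $\I(D)$ for the resulting cube of filtered suspension spectra.
\end{definition}

The cube commutes strictly. Indeed, by Lemma~\ref{lem:boxes}, both composites around a face from $v$ to $u$ are the identity on $T_v\cap P_u$ and constant elsewhere.

Any two systems of tubes lie in a third, so the tubes do not matter up to equivalence. We enlarge them whenever needed. The other choices do not matter either. Reversing the core of a band $e$ changes the sign of $y_e$. A change of the section of $H^1(B)\to H^1(R)$ is absorbed by a shear of $V$ that fixes every $N_v$ pointwise.

\subsection{Sign assignments}

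\begin{proposition}\label{prop:homology}
Let $l=k+s(v)$. The spectra $\gr_k\I(D)_v$ and $F_k\I(D)_v$ have homology only in degree $k+\dim U_\emptyset$, where it is $\Lambda_v^l$ and $\widetilde\Lambda_v^l$ respectively. The edges induce the maps $\pm\mu$ and $\pm\Delta$, and these signs form a sign assignment.
\end{proposition}

\begin{proof}
\proofpart{Vertices}
Orient every $U_v$. A core identifies $F_k\I(D)_v$ with the smash product of $U_v^+$ and $\{t\in J_v:\sum t_c\leq l\}^+$. The space $J_v^+$ has a cell $(0,1)^x$ for each $x\subset Z_v$. Up to sign, its cellular complex is $\Lambda_v$ with the differential $\sum_c\partial/\partial c$, which is acyclic and has kernel $\widetilde\Lambda_v$.

The $l$-skeleton lies in $\{\sum t_c\leq l\}$. Its complement there is the union of the sets
\[
\Big\{t\in(0,1)^x:\sum t_c\leq l\Big\},\qquad|x|>l.
\]
Each of these is empty or homeomorphic to a closed half-space, so it has no Borel--Moore homology. We may therefore compute with the skeleta. This gives the stated groups in degree $l+\dim U_v=k+\dim U_\emptyset$, and the map $F_k\to\gr_k$ induces the inclusion $\widetilde\Lambda^l_v\subset\Lambda^l_v$.

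\proofpart{Edges}
It suffices to treat $\gr_k$, which corresponds to the slab $\{l-1<\sum t_c\leq l\}\subset J_v$. A monomial $x$ of length $l$ is represented by $U_v\times\delta_x$, oriented in this order, where
\[
\delta_x:=\Big\{t\in(0,1)^x:\sum t_c>l-1\Big\}.
\]
For $|z|=l$, the open subset $O_z=\{\sum_{c\in z}t_c>l-1\}$ of the slab projects properly onto $\delta_z$ and misses $\delta_x$ for $x\neq z$. So the coefficient of $z$ in a cycle is the degree of its part in $O_z$ over $\delta_z$.

Consider a merge. Then $N_v\subset N_u$, and $U_v$ is maximal in $N_u$. If $x$ contains both $c_1$ and $c_2$, then $t_{c_1}+t_{c_2}>1$ on $\delta_x$, and the cycle is collapsed. Otherwise $\delta_x$ maps homeomorphically onto $\delta_{\mu(x)}$. The edge thus induces $\pm\mu$, where the sign compares the orientations of $U_v$ and $U_u$ after projection to the positive part of $N_u$. In the last case of \eqref{eq:cases}, the subspaces
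\[
U'\oplus\R\big((1-r)e^*+r\,\partial e\big),\qquad 0\leq r\leq1,
\]
are all maximal in $N_u$. So in that case the comparison matches $e^*$ with $\partial e$.

Consider a split. By \eqref{eq:cases}, $U_v=U_u\oplus\R\nu$, where $\nu=\pm e^*$ or $\nu=\pm\partial e$ is chosen with $m_{c_1}(\nu)=1=-m_{c_2}(\nu)$. The cycle $U_v\times\delta_x$ maps to the product of $U_u$ with the set of those $t\in J_u$ that land in $\delta_x$ when $(t_{c_1},t_{c_2})$ is replaced by $t_{c_1}+t_{c_2}-1$.

If $c\in x$, this set is the simplex of the monomial $(x\setminus c)\cup\{c_1,c_2\}$. If $c\notin x$, it is $\{t_{c_1}+t_{c_2}=1\}\times\delta_x$. The latter meets $O_z$ only for $z=x\cup c_1$ and $z=x\cup c_2$, and then it projects homeomorphically onto $\delta_z$. In both cases the set is oriented by $(c_1-c_2)\wedge x$, because $\nu$ raises $t_{c_1}$ and lowers $t_{c_2}$. The edge thus induces $\pm\Delta$, where the sign compares the orientations of $U_v$ and $U_u\oplus\R\nu$.

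\proofpart{Ladybugs}
The cube commutes, so only ladybugs remain to be checked. Let one start at $v$ and end at $u$. Its crossings are some $e\in E_+$ and $f\in E_-$. The band $f$ separates a component of $B_v$ into two pieces, and $e$ joins these pieces. Orient both cores from the same piece to the other one. Then, for a subspace $U_0$ that contains $\partial e-\partial f$,
\[
U_v=U_0\oplus\R\,\partial f\oplus\R e^*,\qquad
U_{v\cup e}=U_u=U_0\oplus\R\,\partial f,\qquad
U_{v\cup f}=U_0\oplus\R e^* .
\]
Orient these spaces in the order written; the product of the four signs does not depend on this choice. Both merges get the sign $+1$. The splits get $m_{c_1}(e^*)$ and $-m_{c_1'}(\partial f)$, where $c_1$ and $c_1'$ are the circles at the tails of the arrows at $e$ and $f$.

Now $m_{c_1}(e^*)=1$ exactly when $c_1$ runs along the band $e$ in the direction of its core. Likewise $m_{c_1'}(\partial f)=1$ exactly when $c_1'$ lies at the head of the core of $f$. So the product depends only on the picture in the oriented sphere formed by the circle, its black side and the two arrows. With the arrows undirected there is only one such picture, and reversing an arrow changes both the product and the type. Hence the product is one universal sign on type X and the opposite sign on type Y.
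\end{proof}

\section{The spectrum}\label{sec:spectrum}

\begin{definition}
Let $M$ be the total fibre of $\I(D)$, suspended $n_--\dim U_\emptyset$ times. For $q=|Z_\emptyset|-2k+n_+-2n_-$ put
\[
\K^q(D):=\Sigma^{-k}\gr_kM,\qquad \rK^{q-1}(D):=\Sigma^{-k}F_kM .
\]
In degrees of the other parity both spectra are zero.
\end{definition}

By Proposition~\ref{prop:homology}, a generator of bidegree $(i,q)$ contributes a sphere of dimension $-i$ to $\K^q(D)$, and
\begin{equation}\label{eq:homology}
H_{-i}\big(\K^q(D)\big)\cong\OKh^{i,q}(D),\qquad H_{-i}\big(\rK^q(D)\big)\cong\rOKh^{i,q}(D).
\end{equation}
The dual spectra therefore have odd Khovanov homology as their cohomology, which is the convention of \cite{SSS}. From now on we suppress shifts of filtered spectra. They can always be recovered from the bidegrees of generators.

\begin{lemma}\label{lem:faces}
Let $D'$ be obtained from $D$ by smoothing a crossing $e$. The corresponding face of $\I(D)$ is equivalent to a shift of $\I(D')$, by a map that is $\pm\mathrm{id}$ on the groups $\Lambda_v$.
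\end{lemma}

\begin{proof}
Use primes for the data of $D'$. We find $d\in\{0,1\}$ and a linear injection $V'\times\R^d\to V$ with the following properties at every vertex of the face. It preserves the functions $m_c$, it satisfies $Q_v\geq Q'_v$ on $N'_v\times\R^d$, and it takes $U'_v\times\R^d$ onto $U_v$.

Suppose the band $e$ is absent. For $D'$ use the restriction of the section chosen for $D$. Then $V=V'\oplus\R e^*$, the masses do not depend on $y_e$, and $Q_v=Q_v'+\sigma_ey_e^2$. Take $\R^d=\R e^*$ if $\sigma_e=1$, and $d=0$ otherwise.

Suppose the band is present and $\partial e=0$. Then $H^1(R')\cong\R e^*\oplus H^1(R)$, which identifies $V'$ with $V$. Since $y_e=0$ on $N_v$, the forms agree. Take $d=0$.

Suppose the band is present and $\partial e\neq0$. Then $H_0(R')=H_0(R)/\partial e$ and $H^1(R')=H^1(R)$. Embed $V'$ by setting $y_e=0$ and using any section of $H_0(R)\to H_0(R')$, and take $\R^d=\R\,\partial e$. Since $y_e=0$, we have $Q_v=Q_v'$ on the image.

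If $e$ has the $1$-smoothing, we first translate $V'$ by $-\frac14(h_p+h_{p'})$, where $p$ and $p'$ lie on the two arcs of this smoothing. The resulting affine map preserves the masses $t_c$, so it commutes with the edge maps. It takes tame sets, multiplied by $\R^d$, to tame sets, and cores, multiplied by $\R^d$, onto cores. It is therefore the required equivalence.
\end{proof}

In particular, a saddle between two diagrams induces a map of their cubes: regard it as an additional crossing. Births also induce maps.

\begin{lemma}\label{lem:birth}
Let $o$ be a circle that bounds a disc disjoint from $D$. There is a map of cubes $b\colon\I(D)\to\I(D\sqcup o)$ that induces, up to signs, the inclusions of exterior algebras.
\end{lemma}

\begin{proof}
If the disc lies in a white region, then $R$ gains a component, and we extend $\alpha$ by zero. If it lies in a black region, then $R$ gains a hole, and we restrict cohomology classes to the smaller surface. With compatible sections, we get in both cases a linear embedding $\iota$ of the spaces $V$. It identifies the $N_v$, $Q_v$ and $U_v$, preserves the old masses, and has $m_o\circ\iota=0$. For $p\in o$, the map $h\mapsto\iota(h)-\frac12h_p$ embeds $P_v$ as a closed subset of $\{t_o=0\}$. It has the required properties.
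\end{proof}

The next lemma is a homotopical form of the usual cancellation in Khovanov complexes \cite{BN}.

\begin{lemma}\label{lem:cancel}
Let $(M_{ij})$ be a commutative square in a stable $\infty$-category, two of whose maps are $\Delta\colon M_{00}\to M_{10}$ and $\mu\colon M_{10}\to M_{11}$. Suppose $b\colon M\to M_{10}$ is such that $\mu b$ and $(\Delta,b)\colon M_{00}\oplus M\to M_{10}$ are equivalences. Then the total fibre of the square is $\Sigma^{-1}M_{01}$.
\end{lemma}

\begin{proof}
The square with the single edge $\mu b\colon M\to M_{11}$ and zeros elsewhere has trivial total fibre, and it maps to the given square. In the cofibre, the last vertex is zero and $M_{00}\to M_{10}/M$ is an equivalence. So the inclusion of $M_{01}$ into the cofibre is an equivalence on total fibres.
\end{proof}

\begin{theorem}\label{thm:invariance}
The homotopy types of the finite spectra $\K^q(D)$ and $\rK^q(D)$ are link invariants, with homology given by \eqref{eq:homology}. If $D_0$ and $D_1$ are the two smoothings of a crossing, there is a fibre sequence $\K(D)\to\K(D_0)\to\K(D_1)$, up to shifts of both gradings, that realizes the skein exact sequence. The same holds for $\rK$.
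\end{theorem}

\begin{proof}
The fibre sequences come from Lemma~\ref{lem:faces}. For invariance we work in the stable $\infty$-category of cubes of filtered spectra, indexed by the crossings that are not involved in the move. Equivalences there are detected on the groups $\Lambda_v$. Filtered equivalences treat $\K$ and $\rK$ at once.

Suppose $\Delta$ splits a small circle $o$ off a circle $c$, and $\mu$ merges $o$ with an adjacent circle. Then $\mu b$ and $(\Delta,b)$ are equivalences. Indeed, $\mu b$ induces $\pm\mathrm{id}$, and the exterior algebra that includes $o$ is $\Lambda_v\oplus(c-o)\wedge\Lambda_v$.

\proofpart{First Reidemeister move}
Depending on its sign, a kink gives the map $\Delta\colon\I(D)\to\I(D\sqcup o)$ or the map $\mu\colon\I(D\sqcup o)\to\I(D)$. The cofibre of $\Delta$ is the source of $b$. The fibre of $\mu$ is the cofibre of $b$, which is the source of $\Delta$. In both cases we get a shift of $\I(D)$. The surviving generators, $\omega$ for the negative kink and $o\wedge\omega$ for the positive one, have the bidegree that $\omega$ has in $D$.

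\proofpart{Second Reidemeister move}
The two crossings form a square. One of its middle vertices contains a small circle, and the other is the simplified diagram, so Lemma~\ref{lem:cancel} applies. The surviving vertex has one $1$-smoothing and the two crossings have opposite signs, so bidegrees are preserved.

We record the effect on homology, ignoring the signs of individual terms. Let $d$ denote the saddles into and out of the surviving vertex. By the proof of Lemma~\ref{lem:cancel}, the equivalence is induced by a chain map $g$ described as follows. It is the identity on the surviving vertex, it vanishes on the first and last vertices and on the image of $b$, and it sends $\Delta w$ to $dw$. Its inverse is induced by
\begin{equation}\label{eq:f}
f(z)=z+b(\mu b)^{-1}dz .
\end{equation}

\proofpart{Third Reidemeister move}
As in \cite{LS}, it suffices to remove the braid
\[
\tau_1\tau_2\tau_1\tau_2^{-1}\tau_1^{-1}\tau_2^{-1}
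\]
from a diagram, with arbitrary orientations of the strands. The smoothings of the generator $\tau_i$ are $1$ and the cup-cap $e_i$, in this order. For $\tau_i^{-1}$ the order is reversed. Number the crossings from $1$ to $6$. Take the total fibre over crossings $1,2,4,5$. This leaves a square $(M_{ij})$, indexed by the smoothings $i$ and $j$ of crossings $3$ and $6$.

For $i=0$, remove the bigons $(2,4)$ and then $(1,5)$. For $i=1$, remove the bigons $(1,2)$ and $(4,5)$; what survives of the first five letters is $1\,e_2\,e_1\,e_2\,1=e_2$. These equivalences are natural in crossing $6$. So $M_{00}$, $M_{01}$, $M_{10}$ and $M_{11}$ are the cubes of the tangles $e_2$, $1$, $e_2e_2$ and $e_2$, and $M_{10}\to M_{11}$ merges the small circle of $e_2e_2$. To apply Lemma~\ref{lem:cancel}, it remains to show that $M_{00}\to M_{10}$ induces $\pm\Delta$ on homology.

This map is $g_{45}g_{12}d_3f_{24}f_{15}$, where $d_3$ is the saddle at crossing $3$. By \eqref{eq:f}, the element $d_3f_{24}f_{15}(z)$ has four components, whose first five letters are
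\[
1\,1\,e_1\,1\,1,\qquad e_1\,e_2\,e_1\,e_2\,e_1,\qquad e_1\,1\,e_1\,1\,e_1,\qquad 1\,e_2\,e_1\,e_2\,1 .
\]
The first two are killed by $g_{12}$.

In the third, a newly born circle has been split into $o'$ on the left and $o''$ on the right. So this component is $\pm(o'-o'')\wedge\omega$, where $\omega$ involves neither circle. The map $g_{12}$ kills $o''\wedge\omega$. It sends $o'\wedge\omega$ to an element that does not involve $o''$, which is then killed by $g_{45}$.

On the fourth component both maps $g$ are the identity. It arises from $z$ by the saddle at crossing $2$, followed by a birth and the merge of the new circle. The last two steps cancel, and the saddle splits off the small circle of $e_2e_2$. This proves the claim.

The total fibre is therefore a shift of $M_{01}$. Its generators have three $1$-smoothings in the braid, and three of the six crossings are positive, so bidegrees are preserved.
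\end{proof}

\section{Spectra for composite links}\label{sec:composite}

We smash graded spectra by the rule $(\K\wedge\K')^q=\bigvee_{a+a'=q}\K^a\wedge\K'^{a'}$.

\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be links, and let $L\#L'$ be their connected sum along any two components. There are equivalences of graded spectra
\begin{align*}
\K(L\sqcup L')&\simeq\K(L)\wedge\K(L'),\\
\rK(L\#L')&\simeq\rK(L)\wedge\rK(L'),\\
\K(L\#L')&\simeq\rK(L)\wedge\K(L').
\end{align*}
\end{theorem}

\begin{proof}
Place diagrams $D$ and $D'$ side by side, so that the chosen components face each other across the unbounded region. For $D\sqcup D'$, the spaces $V$, $N_v$, $U_v$ and the forms $Q_v$ are the direct sums of those for $D$ and $D'$. The set $P_v$ is the product, and the function $\lambda$ is the sum. A product of tame sets is tame, and a product of cores is a core. So the inclusions of products of tubes into tubes give strict maps of cubes
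\begin{equation}\label{eq:product}
F_k\I(D)\wedge F_{k'}\I(D')\longrightarrow F_{k+k'}\I(D\sqcup D'),
\end{equation}
which are compatible as $k$ and $k'$ vary.

They induce maps $\gr_k\wedge\gr_{k'}\to\gr_{k+k'}$. The cell of a monomial $x\wedge x'$ is the product of the cells of $x$ and $x'$. Hence on homology these maps are $x\otimes x'\mapsto\pm x\wedge x'$, with a sign that depends only on the vertex and the degrees. Summed over $k+k'$ equal to a constant, they form an isomorphism at each vertex. The total fibre of the smash product of two cubes is the smash product of their total fibres. This proves the first formula.

Now compose \eqref{eq:product} with the saddle $\I(D\sqcup D')\to\I(D\#D')$, which is a merge at every vertex. We obtain maps
\[
F_k\wedge F_{k'}\to F_{k+k'}\I(D\#D'),\qquad F_k\wedge\gr_{k'}\to\gr_{k+k'}\I(D\#D').
\]
Up to signs they induce the multiplications
\[
\widetilde\Lambda_v\otimes\widetilde\Lambda_{v'}\to\widetilde\Lambda_{v\cup v'},\qquad
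\widetilde\Lambda_v\otimes\Lambda_{v'}\to\Lambda_{v\cup v'},
\]
where the targets refer to $D\#D'$. Let $p\in Z_v$ be the circle that is merged. Then $\widetilde\Lambda_v$ is the exterior algebra on the elements $c-p$, $c\neq p$. These elements complete a basis of generators of $\widetilde\Lambda_{v'}$, or of $\Lambda_{v'}$, to a basis of generators of the target. So both multiplications are isomorphisms. They preserve bidegrees, which proves the other two formulas.
\end{proof}

\begin{corollary}\label{cor:split}
For every link, $\K^q(L)\simeq\rK^{q-1}(L)\vee\rK^{q+1}(L)$.
\end{corollary}

\begin{proof}
Take $L'$ to be the unknot in the third formula. Its spectrum is $S^0$ in each of the degrees $q=\pm1$.
\end{proof}

This equivalence is given by merging a circle at a basepoint. On chains it exhibits $C(D)$ as a free $A'$-module on the reduced complex. The third formula of Theorem~\ref{thm:main} therefore lifts the tensor product over $A'$ in \eqref{eq:putyra}.

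As in the even case \cite{LLS}, products show that the spectra are not wedges of Moore spectra in general.

\begin{corollary}
Suppose $\rOKh(L)$ has a summand $\Z/2$, as it does for the torus knot $T(3,4)$ \cite{Sh}. Then $\Sq^n\neq0$ on the spectrum $\rK$ of the connected sum of $n$ copies of $L$.
\end{corollary}

\begin{proof}
Choose a homogeneous class $a$ with $\Sq^1a\neq0$. By the Cartan formula, $\Sq^n(a^{\otimes n})$ has the nonzero component $(\Sq^1a)^{\otimes n}$.
\end{proof}

The proof of the next result follows the strategy used in \cite{LLS} for the even spectrum.

\begin{theorem}\label{thm:mirror}
Let $\bar L$ be the mirror image of $L$. Then $\rK^q(\bar L)$ is Spanier--Whitehead dual to $\rK^{-q}(L)$, and likewise for $\K$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:split} it suffices to treat $\rK$. Build a diagram $D$ of $L$ from cups, caps and crossings, one at a time, and stop before the last cap. At each stage, join the partial tangle to its reflection. The resulting closed diagrams start with a circle and end with $D\#\bar D$. Consecutive ones differ by a birth, a saddle, or a second Reidemeister move. Composing the induced maps gives a map from a sphere to $\rK(D\#\bar D)$.

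Its homology class is represented by a cycle $\zeta$, obtained from $1$ by births, saddles and the maps \eqref{eq:f}. By \eqref{eq:f}, $\zeta$ is supported on the vertices at which the two halves are smoothed symmetrically. We claim that its component at such a vertex is
\[
\pm\bigwedge_c\,(c-\bar c),
\]
where $c$ runs over the closed circles of the smoothed tangle and $\bar c$ is the reflection of $c$.

This follows by induction on the stages. A cup contributes a birth. A cap that joins two different arcs contributes a merge of circles that do not occur in the product. A cap that closes an arc into a circle $c$ contributes the factor $\pm(c-\bar c)$. A crossing contributes either the identity or a cap followed by a cup.

The cycle $\zeta$ has bidegree $(0,0)$. By Theorem~\ref{thm:main} we thus have a map
\[
S^0\longrightarrow\bigvee_q\rK^{-q}(D)\wedge\rK^{q}(\bar D).
\]
Let $p$ and $\bar p$ be the circles that are merged in the connected sum. Use the bases of monomials in the elements $c-p$ and $\bar c-\bar p$. Each component of $\zeta$ is then the sum, with signs, of the tensor products of all pairs of complementary monomials. So contraction with $\zeta$ is an isomorphism from the dual of the reduced complex of $\bar D$ to the reduced complex of $D$. The adjoint map of finite spectra is therefore an equivalence.
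\end{proof}

\section{The generalized homology}\label{sec:generalized}

We first recall the construction of \cite[\S\S3--5]{SSS}. In the bases of monomials, the commutative odd cube has entries $0$ and $\pm1$, so each edge is a signed correspondence. On every face there is exactly one sign-preserving bijection between the two composite correspondences. These data determine a functor $\Phi(D)$ from the cube to the signed Burnside category.

A \emph{box refinement} of $\Phi(D)$ is a homotopy coherent cube of wedges of spheres, with one sphere for each monomial. Its maps collapse a sphere onto disjoint boxes, indexed by the elements of a correspondence, and send each box onto its target sphere. Refinements exist in high dimensions, and the following spectra do not depend on the one chosen.
\begin{itemize}
\item The suitably desuspended iterated cone of the refinement is $\X_e$.
\item If the negative boxes are also reflected in one coordinate, the result is $\X_o$.
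\item If instead every sphere is doubled and the negative boxes exchange the two copies, the result is $\X_u$.
\end{itemize}
The group $C_2$ acts on $\X_u$ by exchanging the copies, freely away from the basepoint. The cellular cochains of $\X_u$ form the generalized complex over $\Z[\pi]/(\pi^2-1)$.

Let $\rho$ be the sign representation of $C_2$. Using one additional coordinate for the reflection, we see that
\begin{equation}\label{eq:thom}
\X_e\simeq(\X_u)_{hC_2},\qquad \X_o\simeq\Sigma^{-1}(\X_u\wedge S^\rho)_{hC_2}.
\end{equation}

\begin{theorem}\label{thm:twisted}
For all links $L$ and $L'$ there is an equivalence of graded spectra with a $C_2$-action
\[
\X_u(L\sqcup L')\simeq\X_u(L)\wedge_{C_2}\X_u(L').
\]
Consequently,
\[
\X_o(L\sqcup L')\simeq\Sigma^{-1}\big(\X_u(L)\wedge\X_u(L')\wedge S^{\rho\boxtimes\rho}\big)_{h(C_2\times C_2)} .
\]
\end{theorem}

\begin{proof}
We start from Putyra's sign assignment for a disjoint union \cite[\S5]{Pu2}. For a monomial $x$ at the vertex $v$ of $D$ put $k(x)=|x|-s(v)$; this number is preserved by the edges. For a monomial $x'$ at the vertex $v'$ of $D'$, consider the map
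\[
x\otimes x'\longmapsto(-1)^{k(x)s(v')}\,x\wedge x' .
\]
It identifies the tensor product of the two commutative cubes with the cube of $D\sqcup D'$, in which the edges carry their old signs, except that each split in $D'$ is multiplied by $(-1)^{s(v)}$.

These signs form a sign assignment. Indeed, the cube commutes, every ladybug lies in $D$ or in $D'$, and a ladybug in $D'$ gets the extra sign twice. Since the bijections on faces are unique, $\Phi(D\sqcup D')$ is isomorphic to $\Phi(D)\times\Phi(D')$, up to a change of signs of the generators. Such a change only relabels the two copies of some spheres.

A smash product of box maps is a box map. So the smash product of refinements of $\Phi(D)$ and $\Phi(D')$ is a refinement of $\Phi(D)\times\Phi(D')$. The sign of a product box is the product of the two signs. Hence the double of this refinement is the smash product of the two doubles, divided by the diagonal involution. Taking iterated cones proves the first formula. The second follows from \eqref{eq:thom}.
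\end{proof}

With coefficients in $\mathbb F_2$, the spectra $\X_e$ and $\X_o$ have the same cohomology. Write $\Sq_e$ and $\Sq_o$ for the two actions of the Steenrod squares on it, and put $\beta=\Sq^1_e+\Sq^1_o$. This is the sum of the Bockstein maps of the even and the odd complex.

\begin{corollary}\label{cor:cartan}
On the mod $2$ Khovanov homology of $L\sqcup L'$,
\[
\Sq_o^2(x\otimes x')=\Sq_o^2x\otimes x'+\Sq_o^1x\otimes\Sq^1_ox'+x\otimes\Sq^2_ox'+\beta x\otimes\beta x' .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:thom}, the cohomology of $\X_e$ is a module over $H^*(BC_2;\mathbb F_2)=\mathbb F_2[a]$, and the Thom isomorphism gives $\Sq_o=(1+a)\Sq_e$. In particular $a$ acts as $\beta$. The total Stiefel--Whitney class of $\rho\boxtimes\rho$ is $1+a+a'$. So Theorem~\ref{thm:twisted} gives
\[
\Sq_o(x\otimes x')=(1+a+a')(\Sq_ex\otimes\Sq_ex').
\]
The ordinary Cartan formula would have $(1+a)(1+a')$ in place of $1+a+a'$. The difference is $aa'$.
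\end{proof}

Kar \cite{Ka} showed that $\X_o^q(T(2,m)\sqcup T(2,n))$, for $m,n\geq2$, is a wedge of spheres and suspensions of $\mathbb{CP}^2$, and that the number of the latter is the rank of $\Sq_o^2$. The following statement is conjectured in the same paper.

\begin{corollary}
In each quantum degree, the number of suspensions of $\mathbb{CP}^2$ in $\X_o(T(2,m)\sqcup T(2,n))$ equals the number of suspensions of $\mathbb{RP}^2\wedge\mathbb{RP}^2$ in $\X_e(T(2,m)\sqcup T(2,n))$.
\end{corollary}

\begin{proof}
The spectrum $\X_o(T(2,m))$ is a wedge of spheres \cite{Ka}. By Corollary~\ref{cor:cartan}, on the split union we therefore have $\Sq_o^2=\Sq^1_e\otimes\Sq^1_e$. The spectrum $\X_e(T(2,m))$ is a wedge of spheres and mod $2$ Moore spectra \cite{Kh,LS}, and $\X_e$ is multiplicative. So the rank of $\Sq^1_e\otimes\Sq^1_e$ counts the smash products of two Moore spectra in $\X_e$ of the split union.
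\end{proof}

\end{document}
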